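\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,xspace,mdframed}
\usepackage[colorlinks=true,linkcolor=red!50!black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dtwoa}{\textup{\textsc{Dilation $2$-Augmentation}}\xspace}
\newcommand{\kdd}{K_{d,d}}
\newcommand{\cO}{\mathcal{O}}

\title{Metric Dilation on Biclique-Free Graphs\\ via a Single Branching Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an unweighted graph, and let $G$ be a graph on the same $n$ vertices whose edges are weighted by distances in $\Gamma$. \dtwoa asks whether at most $k$ new edges can bring every distance in $G$ within a factor $2$ of the corresponding distance in $\Gamma$. Banik, Fomin, Golovach, Inamdar, Jana and Saurabh (STACS 2025) proved that this problem is fixed-parameter tractable in $k+d$ when $G$ has no $\kdd$ subgraph and $\Gamma$ is arbitrary.

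We give a short, self-contained proof of their theorem. One branching rule, justified by an edge count and an exchange of twins, replaces the three phases of the original algorithm. The running time is $2^{\cO(k^2(k+d))}\cdot n^{\cO(1)}$, which saves a factor $k^d$ in the exponent of the original bound.
\end{abstract}

\section{Introduction}

Let $(V,d_M)$ be a finite metric space, and let $G$ be a graph on $V$ in which each edge $uv$ has weight $d_M(u,v)$. Distances in $G$ can only overestimate those of the metric. The \emph{dilation} of $G$ measures by how much: it is the least $t$ such that $d_G(u,v)\le t\cdot d_M(u,v)$ for all $u,v\in V$. Graphs of dilation at most $t$ are called $t$-spanners, after Peleg and Sch\"affer~\cite{PS89}. Narasimhan and Smid~\cite{NS07} asked how to choose $k$ new edges that make the dilation as small as possible. We consider the decision version.

\begin{mdframed}
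\textsc{Dilation $t$-Augmentation}\\[2pt]
\textbf{Input:} A finite metric space $(V,d_M)$, a graph $G$ on $V$ weighted by $d_M$, and an integer $k\ge 0$.\\
\textbf{Question:} Can dilation at most $t$ be reached by adding at most $k$ edges, also weighted by $d_M$?
\end{mdframed}

For general metrics, Gudmundsson and Wong~\cite{GW22} approximate the best achievable dilation within a factor $\cO(k)$, and Buchin et al.~\cite{BBGW24} give a bicriteria approximation. Banik et al.~\cite{BFGIJS25} studied the parameterized complexity of the problem when $d_M$ is the shortest-path metric of an unweighted graph $\Gamma$. As they note, for $t=2$ and complete $\Gamma$ the task is to reach diameter two, which is $\mathsf{W}[2]$-hard in $k$~\cite{GHN13}. Their main theorem says that sparsity of $G$ alone restores tractability: for $t=2$ there is an $f(k,d)\cdot n^{\cO(1)}$-time algorithm whenever $G$ is \emph{$\kdd$-free}, meaning that it has no subgraph isomorphic to $\kdd$. For $t=3$ they show $\mathsf{W}[1]$-hardness already on star forests.

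More recently, B\"achler, Chimani and Jasper~\cite{BCJ26} gave fixed-parameter algorithms for spanner problems that include augmentation. Alongside the number of added edges, they use a locality parameter such as the number of short paths between two adjacent vertices of the host graph. No such parameter is bounded when $\Gamma$ is arbitrary. To our knowledge, the original proof of the theorem of Banik et al.\ is the only one available.

\subsection{Model, Result, and Method}

We work in the model of~\cite{BFGIJS25}. An instance is a triple $(G,\Gamma,k)$, where $\Gamma$ is a connected, undirected, unweighted graph on a set $V$ of $n$ vertices and $d_M=d_\Gamma$. As there, the algorithm is also given the integer $d\ge1$.

\begin{mdframed}[backgroundcolor=cyan!5,hidealllines=true]
For $\kdd$-free $G$ and arbitrary $\Gamma$, \dtwoa has a deterministic algorithm with running time $2^{\cO(k^2(k+d))}\cdot n^{\cO(1)}$ (Theorem~\ref{thm:main}).
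\end{mdframed}

Call an edge of $\Gamma$ a \emph{conflict} if its ends are too far apart in $G$. The proof in~\cite[Section~3]{BFGIJS25} has three phases. The first finds a small vertex cover of the conflicts, guesses the solution inside it, and passes to an annotated problem. The second lowers the number of vertices in conflicts to $\cO(k^{d+1}(k+d))$. It does so by Turing reductions that enlarge the cover, each based on a chain of common neighborhoods whose sizes follow a recursively defined sequence of thresholds. The third keeps one vertex from each class of twins among the remaining vertices and finishes by enumeration. Tracing these bounds gives the running time $2^{\cO(k^{d+2}(k+d))}\cdot n^{\cO(1)}$.

We show that the first two phases can be dropped. We take just enough conflicts to cover more than $kd$ vertices, or all of them if there are too few. We then classify the other vertices by their neighbors in this small set, and mark the set together with $d$ vertices of each class. The marked twins serve two purposes. Since there are $d$ of them, an unmarked vertex has fewer than $d$ neighbors in the set, so $k$ edges at unmarked vertices cannot resolve conflicts covering more than $kd$ vertices. If instead the set contains all conflicts, then a marked twin can do the work of an unmarked vertex. Either way, it suffices to branch on an edge between two marked vertices.

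Several ingredients come from earlier work. The restriction to pairs adjacent in $\Gamma$ goes back to~\cite{PS89} and is also the first step of~\cite{BFGIJS25}. The twin relation and the exchange of twins are those of~\cite[Section~3.3]{BFGIJS25}. Bounding common neighborhoods is the standard way to use an excluded biclique, as in the work of Philip, Raman and Sikdar~\cite{PRS12} on \textsc{Dominating Set}. Testing candidates against only a few constraints is close in spirit to the progressive algorithms of Fabia\'nski et al.~\cite{FPST19}. Our contribution is to form the twin classes \emph{before} the number of conflicts is bounded, and the count in Lemma~\ref{lem:main} that justifies this. The proof below does not rely on any cited result.

\paragraph{Notation.} We write $uv$ for the unordered pair $\{u,v\}$ and $N_H(v)$ for the set of neighbors of $v$ in a graph $H$. Adding a set $S$ of edges to $G$ gives $G+S$, and $G+e$ stands for $G+\{e\}$.

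\section{Dilation versus Conflicts}\label{sec:conflicts}

We begin by removing the weights from the problem.

\begin{lemma}\label{lem:local}
A graph $H$ on $V$, weighted by $d_\Gamma$, has dilation at most $2$ if and only if, for every $uv\in E(\Gamma)$, it contains a $u$--$v$ path consisting of at most two edges of $\Gamma$.
\end{lemma}

\begin{proof}
If $H$ has dilation at most $2$ and $uv\in E(\Gamma)$, then $H$ has a $u$--$v$ path of weight at most $2$. Weights are positive integers, so this path is either the edge $uv$ or two edges of weight $1$, that is, two edges of $\Gamma$. Conversely, given any $u,v\in V$, replace each edge of a shortest $u$--$v$ path in $\Gamma$ by the promised path in $H$. The resulting walk has weight at most $2d_\Gamma(u,v)$.
\end{proof}

Thus edges outside $\Gamma$ play no role. We never add them, and we delete them from $G$, which keeps $G$ $\kdd$-free.

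\begin{mdframed}[backgroundcolor=cyan!5,hidealllines=true]
In what follows, $G$ is an unweighted spanning subgraph of $\Gamma$. A \emph{conflict} of $G$ is an edge of $\Gamma$ whose ends are not joined in $G$ by a path with at most two edges. A \emph{solution} for $(G,\Gamma,k)$ is a set $S\subseteq E(\Gamma)\setminus E(G)$ with $|S|\le k$ such that $G+S$ has no conflict. By Lemma~\ref{lem:local}, we must decide whether a solution exists.
\end{mdframed}

\section{Dilation 2-Augmentation when \texorpdfstring{$G$ is $\kdd$-free}{G is Kdd-free}}

\subsection{Marking a Bounded Set of Vertices}

Suppose that $G$ is $\kdd$-free, that it has a conflict, and that $k\ge1$.

\begin{mdframed}[backgroundcolor=cyan!5,hidealllines=true]
\textbf{Marking procedure.}
\begin{enumerate}
\item Start with $Y=\emptyset$. While $|Y|\le kd$ and some conflict of $G$ has an end outside $Y$, put both ends of that conflict into $Y$.
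\item Call $w,w'\in V\setminus Y$ \emph{twins} if
\[
N_G(w)\cap Y=N_G(w')\cap Y\quad\text{and}\quad N_\Gamma(w)\cap Y=N_\Gamma(w')\cap Y.
\]
Mark all of $Y$, and mark $d$ vertices of each class of twins (the whole class if it is smaller).
\end{enumerate}
An edge of $E(\Gamma)\setminus E(G)$ is \emph{marked} if both of its ends are marked.
\end{mdframed}

\begin{observation}\label{obs:size}
The procedure takes polynomial time and marks $2^{\cO(kd)}$ edges.
\end{observation}

\begin{proof}
Conflicts and twins are found by comparing neighborhoods of pairs of vertices. We have $|Y|\le kd+2$. A pair $yw$ is an edge of $G$, an edge of $\Gamma$ only, or an edge of neither, so there are at most $3^{|Y|}$ classes. Hence at most $kd+2+d\cdot3^{kd+2}$ vertices are marked.
\end{proof}

\begin{lemma}\label{lem:main}
If $(G,\Gamma,k)$ has a solution, then it has one that contains a marked edge.
\end{lemma}

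\begin{proof}
Let $S$ be a solution with no marked edge. Let $W$ be the set of unmarked vertices that are joined to $Y$ by an edge of $S$. Then $W\cap Y=\emptyset$ and $|W|\le k$. Moreover,
\begin{equation}\label{eq:star}
\text{if $yz$ is a conflict of $G$ with $y,z\in Y$, then $G+S$ has a path $\langle y,w,z\rangle$ with $w\in W$.}\tag{$*$}
\end{equation}
Indeed, $G+S$ has a $y$--$z$ path with at most two edges. As $yz$ is a conflict of $G$, the path uses an edge of $S$. That edge has an unmarked end, which can only be the middle vertex of the path.

\smallskip\noindent\emph{Counting.}
Each $w\in W$ is unmarked, so it has $d$ marked twins. It therefore has at most $d-1$ neighbors in $Y$ in the graph $G$, since $d$ such neighbors and the $d$ twins would form a $\kdd$. Consequently, the number of edges of $G+S$ between $W$ and $Y$ is at most
\[
(d-1)|W|+|S|\le kd.
\]
Every vertex of $Y$ is an end of a conflict contained in $Y$, so by~\eqref{eq:star} it is incident with one of these edges. Hence $|Y|\le kd$. By the stopping condition in Step~1, \emph{every} conflict of $G$ has both ends in $Y$.

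\smallskip\noindent\emph{Exchange.}
Since $G$ has a conflict, \eqref{eq:star} shows that $W\ne\emptyset$. Choose $w\in W$ and a marked twin $w'$ of $w$. Obtain $S'$ from $S$ by replacing each edge $yw\in S$ with $y\in Y$ by $yw'$. Because $w$ and $w'$ are twins, $S'\subseteq E(\Gamma)\setminus E(G)$. Also $|S'|\le k$, and $S'$ contains a marked edge $yw'$.

Each vertex of $Y$ adjacent to $w$ in $G+S$ is adjacent to $w'$ in $G+S'$, and the other vertices of $W$ keep their neighbors in $Y$. So, by~\eqref{eq:star}, the ends of every conflict of $G$ have a common neighbor in $G+S'$. Adding edges to $G$ creates no new conflicts, and thus $S'$ is a solution.
\end{proof}

\subsection{Branching on Marked Edges}

Lemma~\ref{lem:main} lets us build a solution one edge at a time.

\begin{theorem}\label{thm:main}
On instances $(G,\Gamma,k)$ in which $G$ is $\kdd$-free, \dtwoa is decidable in time $2^{\cO(k^2(k+d))}\cdot n^{\cO(1)}$.
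\end{theorem}

\begin{proof}
Delete the edges of $G$ outside $\Gamma$, as in Section~\ref{sec:conflicts}. If $G$ has no conflict, answer \textsc{yes}. Otherwise, if $k=0$, answer \textsc{no}. Otherwise, run the marking procedure and, for each marked edge $e$, recurse on $(G+e,\Gamma,k-1)$ with $d+1$ in place of $d$. Answer \textsc{yes} exactly when some call does.

The calls are valid because $G+e$ is $K_{d+1,d+1}$-free: deleting one end of $e$ leaves a subgraph of $G$, while $K_{d+1,d+1}$ minus a vertex still contains $\kdd$. A set $S$ containing $e$ is a solution for $(G,\Gamma,k)$ if and only if $S\setminus\{e\}$ is a solution for $(G+e,\Gamma,k-1)$. Correctness therefore follows from Lemma~\ref{lem:main} by induction on $k$.

In every call the budget is at most $k$ and the biclique parameter is at most $k+d$. By Observation~\ref{obs:size}, each call does polynomial work and has $2^{\cO(k(k+d))}$ children. The recursion has depth at most $k$, which gives the stated bound.
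\end{proof}

Each class in the next statement excludes $\kdd$ for some constant $d$, so we also recover the corresponding corollary of~\cite{BFGIJS25}.

\begin{corollary}
If $G$ is taken from a fixed class that has bounded degeneracy or is nowhere dense, then \dtwoa is decidable in time $2^{\cO(k^3)}\cdot n^{\cO(1)}$. This covers forests, planar graphs, graphs of bounded treewidth, and graphs excluding a fixed minor.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} extends to every dilation $1\le t<3$. For $2\le t<3$, a path of weight at most $t$ has weight at most $2$, so the condition of Lemma~\ref{lem:local} also characterizes dilation at most $t$. For $1\le t<2$, a graph has dilation at most $t$ exactly when it contains every edge of $\Gamma$, and it suffices to count the missing edges.
\end{remark}

\section{Conclusion}

The tractability of \dtwoa on $\kdd$-free graphs follows from one branching rule, and each hypothesis has a specific role in its proof. The excluded biclique bounds the number of neighbors that an unmarked vertex has in $Y$. Dilation $2$ ensures that a path resolving a conflict has at most one inner vertex, so that twins are interchangeable. For dilation $3$ such a path may have two inner vertices and the exchange breaks down, in line with the hardness result of~\cite{BFGIJS25}. We have not tried to optimize the running time, and it would be interesting to determine the best dependence on $k$ for fixed $d$.

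\begin{thebibliography}{9}

\bibitem{BCJ26}
M.~B\"achler, M.~Chimani, and H.~Jasper.
Parameterized complexity of spanner problems with independent weights and lengths.
arXiv:2609.29259, 2026.

\bibitem{BFGIJS25}
A.~Banik, F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Jana, and S.~Saurabh.
Multivariate exploration of metric dilation.
In \emph{STACS 2025}, LIPIcs 327, Article~14, 2025. Section numbers refer to arXiv:2501.04555.

\bibitem{BBGW24}
K.~Buchin, M.~Buchin, J.~Gudmundsson, and S.~Wong.
Bicriteria approximation for minimum dilation graph augmentation.
In \emph{ESA 2024}, LIPIcs 308, Article~36, 2024.

\bibitem{FPST19}
G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
Progressive algorithms for domination and independence.
In \emph{STACS 2019}. arXiv:1811.06799.

\bibitem{GHN13}
Y.~Gao, D.~R. Hare, and J.~Nastos.
The parametric complexity of graph diameter augmentation.
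\emph{Discrete Applied Mathematics}, 161:1626--1631, 2013.

\bibitem{GW22}
J.~Gudmundsson and S.~Wong.
Improving the dilation of a metric graph by adding edges.
\emph{ACM Transactions on Algorithms}, 18(3), 2022.

\bibitem{NS07}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}.
Cambridge University Press, 2007.

\bibitem{PS89}
D.~Peleg and A.~A. Sch\"affer.
Graph spanners.
\emph{Journal of Graph Theory}, 13(1):99--116, 1989.

\bibitem{PRS12}
G.~Philip, V.~Raman, and S.~Sikdar.
Polynomial kernels for dominating set in graphs of bounded degeneracy and beyond.
\emph{ACM Transactions on Algorithms}, 9(1), 2012.

\end{thebibliography}

\end{document}
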